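# Kinematical Holographic Relation for Regions of Arbitrary Shape in Yang's Quantized Space-Time and a Sharp Area-Entropy Bound for the $D_0$ Brane Gas

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tanaka obtained an area-entropy relation in Yang's quantized space-time for a ball, described by a representation selected to match its radius and filled with a gas of independent, identical sites. We prove the relation, with the same coefficient, for regions of any shape, for every irreducible representation of the spatial coordinate algebra, and for arbitrary many-body states. The reason is that the density of sites is proportional to the divergence of a unit vector field. The bound holds at finite size, with an explicit additive constant and an explicit clearance around the region. Its coefficient is optimal, and its deficit measures the departure from a centred sphere. We also show that an area law for subregions holds in three spatial dimensions and in no other. The value $\eta=1/4$ is not derived.

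**Key words:** Area-entropy relation; Yang's quantized space-time; Kinematical holographic relation; Coherent states; Entropy of subregions.

## 1. Introduction

The proportionality of black hole entropy to area [1] is so general that one expects a simple reason for it, a point stressed by Strominger [2]. Tanaka [3,4] proposed to find that reason in the noncommuting coordinates of Snyder and Yang [5]. Measure lengths in units of the short scale $\lambda$ of the algebra. To a three-dimensional ball of radius $L$, Tanaka assigns the representation $\rho_l$ of $SO(4)$ with $l=[L]$, and he calls its basis vectors *sites*. Their number obeys the kinematical holographic relation

$$n_{\rm dof}\simeq \mathcal A/4\pi, \tag{1.1}$$

where $\mathcal A$ is the boundary area. For a gas of $D_0$ branes on these sites, the main result of [4] is

$$S\le\eta\,\mathcal A,\qquad \eta=S_S[site]/4\pi, \tag{1.2}$$

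where $S_S[site]$ is the entropy per site at the Schwarzschild limit. The later papers [6,7] connect (1.2) with the first law and extend it to microscopic balls through the exact dimension $(l+1)^2$.

All these treatments share three restrictions. The region is a ball. Each radius has its own representation, so that no count is available for a part of a given system. Finally, the state is a product of identical one-site states. A holographic bound, however, should constrain every region in every admissible state.

We remove the three restrictions. First, in any irreducible representation, the number of sites in a bounded region $U$ satisfies

$$[KHR]\qquad n(U)\le\frac1{4\pi}\left[\mathcal A(U)-\frac12\oint_{\partial U}|\nu-\hat x|^2\,dA\right]. \tag{1.3}$$

Here $\nu$ is the outward normal and $\hat x=x/|x|$. Second, consider an arbitrary state, possibly entangled and out of equilibrium, and a region $\Omega$ enclosed by $U$ with a specified clearance. If $\Omega$ holds no more branes than the black hole of area $\mathcal A(U)$, then

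$$[AER]\qquad S(\Omega)\le\frac{S_S[site]}{4\pi}\,\mathcal A(U)+c_0 . \tag{1.4}$$

The constant $c_0$ is explicit, and is about $4.2$ when $\eta=1/4$. For a system of radius $R_S$ the clearance is of order $\sqrt{R_S\ln R_S}$. The coefficients in (1.3) and (1.4) are optimal. Third, although the analogue of (1.1) holds in every spatial dimension [3,4], it extends to subregions only in dimension three.

Several ingredients are known. The spectrum of the squared radius is due to Romero and Zamora [8] and Lu and Stern [9]. Holographic counting on fuzzy spheres appears in [10–12], and an area count for concentric balls is implicit in the fuzzy $\mathbb R^3$ built from such spheres [13]. We use the coherent-state inequality of Berezin and Lieb [14] and the localization of Fock states described in [15]. Our localization operators are Toeplitz operators, whose eigenvalue asymptotics and free-fermion entanglement are studied in [16,17]. To our knowledge, (1.3), (1.4) and the selection of three dimensions are new.

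Section 2 sets up the algebra and its localization operators. Section 3 proves (1.3), shows that $n$ counts localized states, and treats other dimensions. Section 4 proves (1.4) and its sharpness, and then considers the mass dependence of $\eta$. Section 5 discusses the limits of the results.

## 2. Yang's Algebra and the Localization of Its States

### 2.1 The spatial subalgebra and its multiplets

In four space-time dimensions, Yang's algebra is $so(5,1)$. Its generators $\Sigma_{MN}$ carry the space-time indices $\mu$ and two further space-like indices $a,b$. Coordinates and momenta are $X_\mu=\lambda\Sigma_{\mu a}$ and $P_\mu=\hbar\Sigma_{\mu b}/R$, where $R$ is the long scale. We put $\lambda=\hbar=c=k_B=1$.

The spatial coordinates and the rotation generators close into $so(4)$:

$$[X_i,X_j]=i\epsilon_{ijk}J_k,\qquad [J_i,X_j]=i\epsilon_{ijk}X_k,\qquad [J_i,J_j]=i\epsilon_{ijk}J_k. \tag{2.1}$$

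The vectors $I_1=(J+X)/2$ and $I_2=(J-X)/2$ are commuting spins, and $X=I_1-I_2$. An irreducible unitary representation, or *multiplet*, is therefore $\mathbb C^{K_1}\otimes\mathbb C^{K_2}$, with spins $j_\alpha=(K_\alpha-1)/2$.

Tanaka's $\rho_l$ is the case $K_1=K_2=K=l+1$, which we denote by $\mathcal H_K$. Since $X^2+J^2=2I_1^2+2I_2^2$, the squared radius on $\mathcal H_K$ has the eigenvalues [8,9]

$$X^2=K^2-1-j(j+1),\qquad j=0,\dots,K-1, \tag{2.2}$$

with multiplicities $2j+1$.

As one-particle space $\mathcal H$, called Hilbert space I in [4], we allow any direct sum of $m$ multiplets, and we write $\mathcal D=\dim\mathcal H$. The model of [4] has $m=1$.

### 2.2 Localization operators

The $X_i$ have no joint spectral projectors, so a general region must be described by an unsharp position measurement. We use the one supplied by coherent states. Subsection 3.2 shows that the leading count does not depend on this choice.

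For a spin $j=(K-1)/2$ and a unit vector $e$, let $|e\rangle$ be the state of maximal spin along $e$. With $de$ the normalized measure on the sphere, the standard identities [14] are

$$K\int|e\rangle\langle e|\,de=1,\qquad \langle e|I|e\rangle=je,\qquad |\langle e|e'\rangle|^2=\Big(1-\tfrac14|e-e'|^2\Big)^{K-1}. \tag{2.3}$$

In a multiplet, put $z=(e_1,e_2)$, $|z\rangle=|e_1\rangle\otimes|e_2\rangle$ and $dz=K_1K_2\,de_1de_2$. For a Borel set $\Omega\subset\mathbb R^3$ define

$$x(z)=\frac{K_1+1}{2}\,e_1-\frac{K_2+1}{2}\,e_2,\qquad E(\Omega)=\int_{x(z)\in\Omega}|z\rangle\langle z|\,dz . \tag{2.4}$$

For $m>1$ we take the direct sum, and $\int dz$ includes a sum over multiplets. Then $E$ is a positive operator-valued measure, with $E(\mathbb R^3)=1$ and $\int dz=\mathcal D$.

The coefficients in (2.4) make the measurement unbiased:

$$\int x\,E(dx)=X. \tag{2.5}$$

Indeed, $K\int e\,|e\rangle\langle e|\,de$ is a vector operator, hence equals $cI$ by the Wigner–Eckart theorem. Contracting with $I$ and taking the trace gives $Kj=cKj(j+1)$, so $c=2/(K+1)$. For $j=0$ both operators vanish.

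Let $\tau^2$ be the largest value of $K_1+K_2+6$ among the multiplets. The length $\tau$ is the resolution of the measurement, in the sense that

$$\langle z|E(\Omega)|z\rangle\le4e^{-w^2/2\tau^2}\qquad\text{whenever}\quad {\rm dist}(x(z),\Omega)\ge w. \tag{2.6}$$

To prove this, give $z'$ the probability distribution $|\langle z|z'\rangle|^2dz'$. The left side of (2.6) is then the probability that $x(z')\in\Omega$. Under $de'$, the quantity $|e-e'|^2/4$ is uniform on $[0,1]$. Hence, by (2.3), the variables $v_\alpha=K_\alpha|e_\alpha-e'_\alpha|^2/4$ are independent and satisfy

$${\rm Prob}(v_\alpha\ge v)=(1-v/K_\alpha)_+^{K_\alpha}\le e^{-v}.$$

The mean of $e^{(v_1+v_2)/2}$ is therefore at most $4$. The Cauchy–Schwarz inequality and $(K+1)^2/K\le K+3$ give

$$|x(z)-x(z')|\le\sum_\alpha(K_\alpha+1)\sqrt{v_\alpha/K_\alpha}\le\tau\sqrt{v_1+v_2}.$$

Markov's inequality now yields (2.6).

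A resolution of order $\sqrt K$ is natural in $\mathcal H_K$, because (2.2) gives $X^2\ge K-1$.

## 3. Kinematical Holographic Relation [KHR] for Arbitrary Regions

### 3.1 Derivation of [KHR]

We define the number of sites in $\Omega$ by $n(\Omega)={\rm Tr}\,E(\Omega)$. Throughout, $U$ denotes a nonempty bounded open set with Lipschitz boundary of area $\mathcal A(U)$, and

$$\Phi(U)=\oint_{\partial U}\hat x\cdot\nu\,dA=\mathcal A(U)-\frac12\oint_{\partial U}|\nu-\hat x|^2\,dA. \tag{3.1}$$

*For every $U$ and every choice of the $m$ multiplets,*

$$[KHR]\qquad n(U)\le\frac{m\,\Phi(U)}{4\pi}\le\frac{m\,\mathcal A(U)}{4\pi}. \tag{3.2}$$

*The second inequality is an equality only for balls centred at the origin. The constant $1/4\pi$ cannot be lowered.*

**Proof.** It suffices to treat one multiplet. By (2.4), $n$ is the image of the measure $dz$ under $z\mapsto x(z)$, a measure of Duistermaat–Heckman type [18]. It is rotation invariant and has total mass $K_1K_2$.

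The quantity $|x(z)|^2$ is an affine function of $e_1\cdot e_2$, which is uniform on $[-1,1]$. Thus $|x|^2$ is uniform on an interval of length $(K_1+1)(K_2+1)$. It follows that

$$n(\Omega)=\kappa\int_{\Omega\cap\mathcal S}\frac{d^3x}{2\pi|x|},\qquad \kappa=\frac{K_1K_2}{(K_1+1)(K_2+1)}<1, \tag{3.3}$$

where $\mathcal S$ is the shell $|K_1-K_2|/2\le|x|\le(K_1+K_2)/2+1$.

In three dimensions $\nabla\cdot\hat x=2/|x|$. The origin contributes nothing to Gauss's theorem, since the flux of $\hat x$ through a small sphere tends to zero. Hence

$$\int_U\frac{d^3x}{2\pi|x|}=\frac{\Phi(U)}{4\pi}, \tag{3.4}$$

and (3.2) follows.

Let $r$ be the radius of the centred ball with the same volume as $U$. Since $1/|x|$ is strictly decreasing, (3.4) gives $\Phi(U)\le4\pi r^2$, with equality only for that ball. The isoperimetric inequality gives $4\pi r^2\le\mathcal A(U)$, which settles the equality case.

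Finally, in $\mathcal H_K$ a centred ball of any radius $L\le K+1$ has $n=\kappa L^2$, and $\kappa\to1$ as $K\to\infty$. ∎

The representation enters (3.3) only through the shell and the factor $\kappa$. This explains why $4\pi$ is universal, and it removes the need to match the representation to the size of the region. The step (3.4) is the classical proof of the $L^1$ Hardy inequality. Bounding a flux by an area is also the idea behind the bit threads of [19].

### 3.2 The number of localized states

We now show in three ways that $n$ counts states.

**(i) Well-localized subspaces.** Let $\Omega^{+w}$ be the set of points at distance less than $w$ from $\Omega$. Let $\Omega^{-w}$ be the set of points at distance at least $w$ from its complement. For $0<\delta\le1$ put

$$w=\tau\sqrt{2\ln(4\mathcal D/\delta)}. \tag{3.5}$$

*The eigenvalues $\varepsilon_i$ of $E(\Omega)$ satisfy*

$$\#\{\varepsilon_i\ge\delta\}\le n(\Omega^{+w})+1,\qquad \#\{\varepsilon_i>1-\delta\}\ge n(\Omega^{-w})-1. \tag{3.6}$$

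**Proof.** The function $f(t)=\min(1,t/\delta)$ is concave. Applying Jensen's inequality in each coherent state, as in [14], we get

$$\#\{\varepsilon_i\ge\delta\}\le{\rm Tr}\,f(E(\Omega))\le\int f\big(\langle z|E(\Omega)|z\rangle\big)\,dz .$$

The points with $x(z)\in\Omega^{+w}$ contribute at most $n(\Omega^{+w})$. By (2.6), the others contribute at most $(4\mathcal D/\delta)e^{-w^2/2\tau^2}=1$. This proves the first inequality. Applying it to the complement of $\Omega$ and subtracting from $\mathcal D$ proves the second. ∎

By the min-max principle, $\#\{\varepsilon_i>1-\delta\}$ is the largest dimension of a subspace all of whose states are found in $\Omega$ with probability above $1-\delta$. For $\delta\le1/2$ it lies between the two bounds in (3.6).

Now work in $\mathcal H_K$, and let $\Omega=LU_0\subset\mathcal S$ be a dilate of a fixed shape $U_0$. Rescaling (3.3) and using dominated convergence gives

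$$n(\Omega^{\pm w})=\frac{\Phi(\Omega)}{4\pi}\,(1+o(1))\qquad(K\to\infty,\ w/L\to0). \tag{3.7}$$

For fixed $\delta$, this determines the number of localized states for every shape as soon as $L\gg\sqrt{K\ln K}$.

**(ii) Other measurements.** Let $E'$ be any positive operator-valued measure obeying (2.5), with finite mean square noise

$$\sigma'^2=\mathcal D^{-1}\,{\rm Tr}\Big[\int|x|^2E'(dx)-X^2\Big].$$

Let $\sigma^2$ be the same quantity for $E$. In $\mathcal H_K$ it equals $\frac12(K+1)^2-\frac12(K^2-1)=K+1$. *For every $t>0$,*

$$n(\Omega^{-t})-\frac{\mathcal D(\sigma^2+\sigma'^2)}{t^2}\le{\rm Tr}\,E'(\Omega)\le n(\Omega^{+t})+\frac{\mathcal D(\sigma^2+\sigma'^2)}{t^2}. \tag{3.8}$$

**Proof.** The expression $\mathcal D^{-1}{\rm Tr}[E(dx)E'(dx')]$ defines a probability measure with marginals $n/\mathcal D$ and ${\rm Tr}\,E'/\mathcal D$. By (2.5), the mean of $x\cdot x'$ is $\mathcal D^{-1}{\rm Tr}\,X^2$. The mean of $|x-x'|^2$ is therefore $\sigma^2+\sigma'^2$, and Chebyshev's inequality gives (3.8). ∎

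For a region of size proportional to $K$ and any noise $\sigma'=o(K)$, choose $\sigma+\sigma'\ll t\ll K$. Then ${\rm Tr}\,E'(\Omega)$ has the same leading value (3.7).

**(iii) The radius operator.** For a centred ball one can use the spectral projector of $X^2$. Let $n_K(L)$ be the number of states of $\mathcal H_K$ with $X^2<L^2$. *For integers $1\le L\le K$,*

$$|n_K(L)-L^2|\le K-1. \tag{3.9}$$

**Proof.** Let $j_0\le K$ be the least nonnegative integer with $j_0(j_0+1)\ge K^2-L^2$. By (2.2), $n_K(L)=K^2-j_0^2\le L^2+j_0$. This gives the upper bound, since $n_K(L)=0$ when $j_0=K$. If $j_0\ge1$, minimality gives $j_0(j_0-1)\le K^2-L^2-1$, so $n_K(L)\ge L^2+1-j_0$. If $j_0=0$, then $L=K$ and $n_K(L)=L^2$. ∎

### 3.3 [KHR] in other dimensions and with momenta included

In $d\ge2$ spatial dimensions, [4] uses the representation $\rho_l$ of $SO(d+1)$ on spherical harmonics of degree $l$. Its dimension is $\Delta(l)\sim2l^{d-1}/(d-1)!$, and the constant $G_d$ of that paper is given by $\mathcal A/G_d=2L^{d-1}/(d-1)!$.

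*For a concentric ball of radius $L=\theta l$ with fixed $0<\theta<1$,*

$$\lim_{l\to\infty}\frac{\#\{\text{states of }\rho_l\text{ with }X^2<L^2\}}{\mathcal A/G_d}=\frac{1-(1-\theta^2)^{(d-1)/2}}{\theta^{d-1}}. \tag{3.10}$$

**Proof.** Under $SO(d)$, the representation $\rho_l$ splits into the harmonics of degrees $j=0,\dots,l$, each occurring once [20]. The operator $X^2$ is the difference of the two Casimir operators, $l(l+d-1)-j(j+d-2)$. The condition $X^2<L^2$ thus means $j\ge j_0$, where $j_0/l\to\sqrt{1-\theta^2}$. By the same branching rule, the degrees below $j_0$ have total dimension $\Delta(j_0-1)$. The count is $\Delta(l)-\Delta(j_0-1)$, which gives (3.10). ∎

The right side of (3.10) is identically $1$ for $d=3$. In general it behaves as $\frac{d-1}{2}\theta^{3-d}$ for small $\theta$, so it tends to zero for $d=2$ and diverges for $d\ge4$. **The count of subregions is therefore proportional to area only for $d=3$.** For $d\ge4$, not even an area upper bound holds with a constant independent of the multiplet.

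Return to $d=3$. The momenta do not act within one multiplet, but they do act on representations of the full spatial algebra $so(5)$. Its harmonics of degree $m-1$ decompose as $\mathcal H_1\oplus\dots\oplus\mathcal H_m$. For a centred ball, (3.3) gives

$$n=\sum_{K=1}^m\frac{K^2}{(K+1)^2}\,\min(L,K+1)^2 .$$

Fewer than $L$ terms have $K+1<L$, and $K^2/(K+1)^2\ge1-2/(K+1)$. Hence

$$L^2\,[\,m-L-2\ln(m+1)\,]\le n\le mL^2 . \tag{3.11}$$

The area law thus survives the inclusion of momenta, and the factor $m$ in (3.2) is asymptotically attained for large $m$ and $L\ll m$.

## 4. Area-Entropy Relation for Arbitrary States of the $D_0$ Brane Gas

### 4.1 The entropy of the gas inside a region

Let $W$ be any density operator on the Fock space $\mathcal F(\mathcal H)$, called Hilbert space II in [4]. Let $\gamma$ be its one-particle density matrix, and assume that the mean particle number $N={\rm Tr}\,\gamma$ is finite. The branes of [4] are bosons, and we treat fermions alongside. No Hamiltonian is assumed.

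Write $E=E(\Omega)$. The state inside $\Omega$ is defined in the standard way [15]. The isometry $\psi\mapsto E^{1/2}\psi\oplus(1-E)^{1/2}\psi$ embeds $\mathcal F(\mathcal H)$ in $\mathcal F(\mathcal H)\otimes\mathcal F(\mathcal H)$, and tracing out the second factor gives a state $W_\Omega$. When $E$ is a projector, this is the ordinary partial trace.

The normal-ordered correlations of $W_\Omega$ are those of $W$ with each mode $\psi$ replaced by $E^{1/2}\psi$. In particular, its one-particle density matrix is $\gamma_\Omega=E^{1/2}\gamma E^{1/2}$. We set

$$N(\Omega)={\rm Tr}\,\gamma E,\qquad S(\Omega)=-{\rm Tr}\,W_\Omega\ln W_\Omega . \tag{4.1}$$

This entropy includes entanglement with the exterior.

*Let*

$$w=\tau\sqrt{2\ln[\,4\mathcal D^2(N+1)\,]}. \tag{4.2}$$

*For bosons, every state, every Borel set $\Omega$ and every number $\bar N>0$ satisfy*

$$S(\Omega)\le N(\Omega)\ln(1+\bar N^{-1})+[\,n(\Omega^{+w})+1\,]\ln(1+\bar N)+2. \tag{4.3}$$

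*For fermions,*

$$S(\Omega)\le[\,n(\Omega^{+w})+1\,]\ln2+2. \tag{4.4}$$

**Proof.** Take $\delta=1/[\mathcal D(N+1)]$, so that (3.5) becomes (4.2). Let $\Pi$ be the spectral projector of $E$ for $[\delta,1]$. By (3.6), its rank $r$ is at most $n(\Omega^{+w})+1$. Put

$$Q=q\,\Pi+\frac{1-\Pi}{\mathcal D+1},$$

with $q=\bar N/(1+\bar N)$ for bosons and $q=1$ for fermions.

Compare $W_\Omega$ with the free Gibbs state whose one-particle Boltzmann factor is $Q$. Positivity of relative entropy gives

$$S(\Omega)\le-{\rm Tr}\,\gamma_\Omega\ln Q+\ln Z, \tag{4.5}$$

where $Z=\det(1-Q)^{-1}$ for bosons and $Z=\det(1+Q)$ for fermions.

The operator $Q$ commutes with $E$, and $E\Pi\le E$, $E(1-\Pi)\le\delta$. Therefore

$$-{\rm Tr}\,\gamma_\Omega\ln Q\le N(\Omega)\ln\frac1q+\delta N\ln(\mathcal D+1)\le N(\Omega)\ln\frac1q+1 .$$

In $\ln Z$, each of the $r$ modes of $\Pi$ contributes $\ln(1+\bar N)$ for bosons and $\ln2$ for fermions. In either case, the other modes together contribute at most $\mathcal D\ln(1+1/\mathcal D)\le1$. Substitution in (4.5) proves both inequalities. ∎

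Let

$$g(t)=\ln(1+t)+t\ln(1+t^{-1})$$

be the entropy of a thermal Bose site with mean occupation $t$. Combining (4.3) with [KHR] (3.2) gives our main result.

*Let $U\supset\Omega^{+w}$, and suppose that $N(\Omega)\le\bar N\,m\mathcal A(U)/4\pi$. Then the Bose gas satisfies*

$$[AER]\qquad S(\Omega)\le\frac{m\,g(\bar N)}{4\pi}\,\mathcal A(U)-\frac{m\ln(1+\bar N)}{8\pi}\oint_{\partial U}|\nu-\hat x|^2dA+c_0, \tag{4.6}$$

*where $c_0=2+\ln(1+\bar N)$.*

For fermions no condition on the particle number is needed. Every state and every $U\supset\Omega^{+w}$ obey

$$S(\Omega)\le\frac{m\ln2}{4\pi}\,\mathcal A(U)+2+\ln2 . \tag{4.7}$$

### 4.2 The Schwarzschild bound and its saturation

A single Bose site can carry unlimited entropy, so some limit on the particle number is unavoidable. As in [4], gravity is taken to supply it. Set $m=1$ and identify $\lambda$ with the Planck length.

The Schwarzschild black hole of area $\mathcal A(U)$ has mass $M_S=\sqrt{\mathcal A(U)/16\pi}$. Let $\mu_S$ be its energy per brane. Distributing $M_S/\mu_S$ branes over $4M_S^2$ sites gives Tanaka's black hole condition

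$$[BHC]\qquad\bar N_S=\frac1{4\mu_SM_S},\qquad S_S[site]=g(\bar N_S). \tag{4.8}$$

Suppose that the gas in $\Omega$ has mass at most $M_S$ and mean energy per brane at least $\mu_S$. Then

$$N(\Omega)\le M_S/\mu_S=\bar N_S\,\mathcal A(U)/4\pi, \tag{4.9}$$

and (4.6) yields

$$S(\Omega)\le\eta\,\mathcal A(U)+c_0,\qquad\eta=S_S[site]/4\pi. \tag{4.10}$$

Only (4.9) is used here. For the homogeneous thermal ball of [4], it is equivalent to the condition $S[site]\le S_S[site]$ on which (1.2) rests, because $g$ is increasing.

To prove sharpness, take on $\mathcal H_K$ the homogeneous thermal state with $\gamma=\bar N\cdot1$. Its restriction $W_\Omega$ obeys Wick's rule with $\gamma_\Omega=\bar NE$. It is therefore a product of thermal states with occupations $\bar N\varepsilon_i$. Concavity and $g(0)=0$ give $g(\bar N\varepsilon_i)\ge\varepsilon_i\,g(\bar N)$. Since $N(\Omega)=\bar Nn(\Omega)$, this and (4.3) give

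$$g(\bar N)\,n(\Omega)\le S(\Omega)\le g(\bar N)\,n(\Omega^{+w})+c_0 . \tag{4.11}$$

For fixed $\bar N$ we have $w=O(\sqrt{K\ln K})$. Let $\Omega=LU_0\subset\mathcal S$ with $L\gg\sqrt{K\ln K}$. By (3.7),

$$S(\Omega)=\frac{g(\bar N)}{4\pi}\,\Phi(\Omega)\,(1+o(1)). \tag{4.12}$$

By (4.3), this is also the leading value of the maximal entropy among all states with $N(\Omega)\le\bar Nn(\Omega)$ and $N\le\bar NK^2$. The maximal entropy is thus determined for every shape.

For a centred ball, take $U$ to be the ball of radius $L+w$. Then $\Phi(\Omega)/\mathcal A(U)\to1$, so the coefficient in (4.10) cannot be lowered. In particular, the black hole state asymptotically saturates the bound on every concentric sphere with $\sqrt{K\ln K}\ll L\le K$. The same argument with $\gamma=\frac12\cdot1$ shows that the coefficient in (4.7) is optimal.

### 4.3 The mass dependence of $\eta$

The independence of $S_S[site]$ from the mass is assumed in subsection 4.3 of [4], and is then motivated by a one-site black hole. Because subregions are now available, we can derive an asymptotic form of it. This subsection alone depends on the following physical hypothesis.

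Represent the black hole of radius $K$ by a homogeneous thermal state on $\mathcal H_K$, with mass $K/2$ shared equally among its $K^2$ sites. Let $s_K$ be its entropy per site.

*Hypothesis.* A homogeneous gas that fills the states with $X^2<L^2$, and has mass at most $L/2$, has entropy per site at most $s_L$.

This is the conclusion of the thought experiment in [4], now applied whichever $\mathcal H_K$ the states are drawn from.

*Under this hypothesis $s_2\ge s_3\ge s_4\ge\cdots$, and hence $\eta=s_K/4\pi$ has a limit for large masses.*

**Proof.** Let $K\ge3$. The homogeneous thermal state factorizes in every orthonormal basis, in particular in an eigenbasis of $X^2$. Its part with $X^2<(K-1)^2$ is a homogeneous gas with entropy $s_K$ per site. By (3.9), this part has at least one site and at most $K(K-1)$ sites. Each site carries mass $1/(2K)$, so its mass is at most $(K-1)/2$. The hypothesis gives $s_K\le s_{K-1}$. ∎

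There are two possibilities. If the limit $s_\infty$ vanishes, the black hole entropy is $o(\mathcal A)$. Otherwise the entropy is asymptotic to $s_\infty\mathcal A/4\pi$, and (4.8) gives

$$\mu_SM_S\longrightarrow\frac{1}{4g^{-1}(s_\infty)} . \tag{4.13}$$

In the second case, the scaling $\mu_S\propto1/M_S$ of [4] follows without assuming that $S_S[site]$ is constant.

## 5. Discussion and Concluding Remarks

The area law in Yang's space-time comes from one identity. In each multiplet the density of sites is at most $(4\pi)^{-1}\nabla\cdot\hat x$, and the flux of a unit vector field is at most the area it crosses. Four remarks delimit the result.

**1.** The clearance in (4.6) cannot be dropped. Take the homogeneous state on $\mathcal H_K$ and a centred ball $\Omega$ of fixed radius $L$. For given $e_1'$, the condition $x(z')\in\Omega$ confines $e_2'$ to a cap of normalized area $L^2/(K+1)^2$. The probability density of $e_2'$ is at most $K$, by (2.3). Hence $\langle z|E|z\rangle\le L^2/K$ for all $z$, and ${\rm Tr}\,E^2\le n(\Omega)L^2/K$. Using $g(t)\ge-t\ln t$ and Jensen's inequality with weights $\varepsilon_i/n(\Omega)$, we find

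$$S(\Omega)\ge\bar N\,n(\Omega)\ln\frac{K}{\bar NL^2}.$$

This diverges as $K\to\infty$, although the area of $\partial\Omega$ is fixed. The enclosing surface must therefore stand off from the region by a distance that grows with $K$.

**2.** We have not derived $\eta=1/4$. By (4.8) and (4.12), every positive value of $\eta$ is realized by some value of $\mu_SM_S$, so kinematics cannot select one. The Bekenstein–Hawking value corresponds to $g(\bar N_S)=\pi$, as in [4], that is, to $\bar N_S\approx8.0$ and $c_0\approx4.2$. Obtaining it requires a dynamical calculation of $\mu_S$.

**3.** The restriction to finitely many multiplets is an input, as is the restriction to one in [4]. A nontrivial unitary representation of the whole noncompact algebra contains infinitely many. Equations (3.2) and (3.11) show that their number enters the bound like a number of species.

**4.** The areas are Euclidean areas in the coordinates of one inertial frame, and the density (3.3) is centred on the origin of that frame. A Lorentz transformation or a translation conjugates (2.1) into another $so(4)$ subalgebra, for which the same statements hold. The results are thus bounds on spatial regions, frame by frame. Whether Yang's algebra also implies a bound on light-sheets [21] remains open.
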